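# DISCRIMINANT ANALYSIS WITH ERRORS IN VARIABLES: MINIMAX RATES UNDER BOUNDARY ASSUMPTIONS

Claude

*Autonomous unpublished manuscript*

Two training samples are recorded with additive errors, and the Bayes set is to be estimated under a margin condition and a regularity condition on its boundary. The bounds of Loustau and Marteau for this problem differ by a power of the sample size. We find the minimax rates, both for the symmetric difference and for the excess risk, and show that for smooth boundaries neither of the earlier bounds is sharp. The estimator applies the adjoint of the inverse of the convolution operator to functions on a $\delta$-net, and it does not use the margin parameter. With ordinary smooth errors, the upper and lower bounds agree up to constants, except for a logarithmic factor in the excess risk on one critical line. Beyond that line, the margin condition does not improve the excess risk at all. Boundary fragments and convex sets are treated as examples. The exact rates for Gaussian errors are also derived.

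**1. Introduction.** This paper concerns two-class discrimination when the training data contain measurement errors. Let $f$ and $g$ be densities on $\mathbf R^d$, $d\ge2$. We observe

$$Y_i=X_i+\varepsilon_i,\qquad Y_i'=X_i'+\varepsilon_i',\qquad i=1,\dots,n, \tag{1}$$

where $X_i$ has density $f$, $X_i'$ has density $g$, the errors have a known law $\eta$, and all variables are independent. The observations thus have densities $Af$ and $Ag$, where $A$ is convolution with $\eta$.

Put $K=[0,1]^d$ and $\nu=f-g$. The target is the Bayes set $G^*=\{x\in K:\nu(x)\ge0\}$. Writing $|\cdot|$ for Lebesgue measure, we use the losses

$$d_\Delta(G,G^*)=|G\,\Delta\,G^*|,\qquad d_{f,g}(G,G^*)=\int_{G\Delta G^*}|\nu|=\int_{G^*}\nu-\int_G\nu .$$

The second loss is twice the excess risk of $G$ for classifying a new, error-free point.

Fix $M\ge1$, $c_0>0$ and $0<t_0\le1/4$. For a class $\mathcal G$ of Borel subsets of $K$ and $0<\alpha<\infty$, let $\mathcal F(\mathcal G,\alpha)$ consist of the pairs of densities bounded by $M$ for which $G^*\in\mathcal G$ and

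$$|\{x\in K:|\nu(x)|\le t\}|\le c_0t^\alpha,\qquad 0<t\le t_0. \tag{2}$$

The densities need not be smooth, and they may have mass outside $K$. The minimax expected losses over $\mathcal F(\mathcal G,\alpha)$ are denoted by $\mathcal R_n^\Delta$ and $\mathcal R_n^{\rm exc}$.

For error-free data, this is the model of Mammen and Tsybakov (1999). Their main example is the class of boundary fragments $\{x_d\le b(x_1,\dots,x_{d-1})\}$ with $b$ of Hölder smoothness $\gamma$. With $\rho=(d-1)/\gamma<1$, the two rates are $n^{-\alpha/(2+\alpha+\alpha\rho)}$ and $n^{-(1+\alpha)/(2+\alpha+\alpha\rho)}$. See also Tsybakov (2004) and Audibert (2004). We claim no new rates for error-free data.

Model (1) was studied by Loustau and Marteau (2015a, 2015b), for errors whose $i$th coordinate has a characteristic function of order $|s|^{-\beta_i}$. Their first paper assumes that $\nu$ is smooth. The second assumes only the boundary condition, and it leaves the minimax rates open. Its bounds are of the form

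$$n^{-\alpha/[2+\alpha+\alpha(\rho+2B)]}\quad\text{for }d_\Delta,\qquad n^{-(1+\alpha)/[2+\alpha+\alpha(\rho+2B)]}\quad\text{for }d_{f,g}. \tag{3}$$

Put $\beta=\beta_1+\dots+\beta_d$. Their lower bound has $B=\beta_d+(\beta-\beta_d)/\gamma$. Their upper bound, obtained for $\gamma>d-1$ and $\beta_i>1/2$ by minimizing a deconvolved empirical risk, has $B=(1+1/\alpha)\beta$. We know of no later improvement of either bound.

We show that for $\gamma\ge1$, with $\kappa=\rho+2\beta$,

$$\mathcal R_n^\Delta\asymp n^{-\alpha/(2+\alpha+\alpha\kappa)},\qquad
\mathcal R_n^{\rm exc}\asymp\begin{cases}n^{-(1+\alpha)/(2+\alpha+\alpha\kappa)},&\kappa<1,\\ n^{-1/(1+\kappa)},&\kappa>1.\end{cases}$$

The case $\gamma<1$ is solved as well. If all $\beta_i>1/2$, then $\kappa>1$, and the rate for the excess risk does not depend on $\alpha$. For $\kappa=1$ our bounds for the excess risk are $n^{-1/2}$ and $n^{-1/2}\log n$, and we do not close this gap.

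The method starts from Klemelä and Mammen (2010), who estimate a function in $L_2$-loss. They estimate the risk without bias by means of $Q=(A^{-1})^*$ and minimize it over a $\delta$-net. The cost of the inversion is then the norm of $Q$ on the differences of net elements. For sets, one must first smooth the indicator functions, and smoothing across the boundary creates a bias that (2) does not control. Our main step is to compare two net elements only on the region where they disagree after both have been shrunk by $\delta$. If one of them is correct, $\nu$ has a known sign on this region and on its $\delta$-neighborhood, so smoothing cannot reverse the comparison.

Several other ingredients are known. Estimation by pairwise tests goes back to Le Cam (1973) and Birgé (1983). Nonnegative test functions were used to certify signs in deconvolution by Schmidt-Hieber, Munk and Dümbgen (2013). The median of means is due to Nemirovsky and Yudin (1983); for its use in tournaments and of robust means in chaining, see Lugosi and Mendelson (2020) and Bartl and Mendelson (2025). The heavy-tailed base density in our lower bound follows Fan (1991).

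Section 2 defines the estimator and bounds its risks for a general class of sets. Section 3 states the lower bound, and Section 4 treats Gaussian errors. Section 5 applies the results to boundary fragments and convex sets. The theorems are proved in Section 6. Throughout, $a\lesssim b$ means $a\le Cb$ with a constant that depends only on the fixed parameters of the model, and $a\asymp b$ means $a\lesssim b\lesssim a$. The sample size is assumed to be sufficiently large.

**2. $\delta$-net estimator.** Let the errors have independent coordinates, so that their characteristic function is $\varphi(\xi)=\prod_i\varphi_i(\xi_i)$. For some $\beta_1,\dots,\beta_d\ge0$, assume that

$$|\varphi_i(s)|\gtrsim(1+|s|)^{-\beta_i},\qquad s\in\mathbf R. \tag{4}$$

With $\hat\psi(\xi)=\int e^{-i\xi\cdot x}\psi(x)\,dx$, define $Q\psi$ by $\widehat{Q\psi}=\hat\psi/\varphi$. If $\hat\psi/\varphi$ is integrable, Fourier inversion gives $E\,Q\psi(x+\varepsilon_1)=\psi(x)$. Hence

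$$E[Q\psi(Y_1)-Q\psi(Y_1')]=\int\psi\nu,\qquad \operatorname{Var}[Q\psi(Y_1)-Q\psi(Y_1')]\le2M\|Q\psi\|_2^2. \tag{5}$$

*The nets.* Fix $a_1,\dots,a_d\ge1$ and let $U_\delta=\prod_i[-\delta^{a_i},\delta^{a_i}]$. Fix also a constant $C_1$. A pair $p=(I,O)$ of disjoint Borel subsets of $K$ *fits $G$ at scale $\delta$* if

$$I+U_\delta\subset G,\qquad O+U_\delta\subset K\setminus G,\qquad |K\setminus(I\cup O)|\le C_1\delta. \tag{6}$$

The class $\mathcal G$ is assumed to satisfy the following entropy condition, with some $\rho>0$.

(E) For every $\delta\in(0,1]$ there is a set $\mathcal N_\delta$ of pairs, with $\log\#\mathcal N_\delta\le C_1\delta^{-\rho}$, such that every $G\in\mathcal G$ is fitted at scale $\delta$ by a member of $\mathcal N_\delta$.

Define

$$B=\sum_{i=1}^da_i\beta_i,\qquad \kappa=\rho+2B,\qquad h_n=n^{-\alpha/(2+\alpha+\alpha\kappa)},\qquad e_n=\max\{h_n^{1+1/\alpha},\,n^{-1/(1+\kappa)}\}. \tag{7}$$

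The first term in $e_n$ is the larger one if $\kappa<1$, and the second is the larger one if $\kappa>1$. For $\kappa=1$, both equal $n^{-1/2}$.

Let $\delta_j=2^{-j}$, and let $J$ be the first index with $\delta_J\le n^{-1/(1+\kappa)}$. For $G\in\mathcal G$ and $0\le j\le J$, fix a pair $p_j(G)=(I_j(G),O_j(G))\in\mathcal N_{\delta_j}$ that fits $G$ at scale $\delta_j$.

*The statistics.* Take a smooth, even probability density $k$ supported in $[-1/2,1/2]$, and put

$$k_j(x)=\prod_i\delta_j^{-a_i}k(x_i/\delta_j^{a_i}),\qquad H_j=k_j*k_{j+1}*\dots*k_J .$$

Then $H_j$ is a probability density supported in $U_{\delta_j}$, and $|\hat H_j|\le|\hat k_j|$. By Plancherel's identity and (4), the operator norm of $Q$ at level $j$ satisfies

$$\|Q(H_j*v)\|_2\le\varrho_j\|v\|_2,\qquad \varrho_j:=\sup_\xi|\hat k_j(\xi)/\varphi(\xi)|\lesssim\delta_j^{-B}. \tag{8}$$

For $p=(I,O)$ and $p'=(I',O')$, define the contrast

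$$v_{p,p'}=1_{I\cap O'}-1_{O\cap I'} .$$

Let $\mathcal V_j$ consist of the following functions:

- $v_{p,p'}$ and $1_I-1_{I'}$, for $p,p'\in\mathcal N_{\delta_j}$;
- $1_I-k_{j-1}*1_{I'}$, for $p\in\mathcal N_{\delta_j}$ and $p'\in\mathcal N_{\delta_{j-1}}$, if $j\ge1$.

Put

$$x_j=\log\#\mathcal V_j+2\log n,\qquad \tau_j=12\varrho_j(Mx_j/n)^{1/2}.$$

By (E), $x_j\lesssim\delta_j^{-\rho}+\log n$, and this is $o(n)$ uniformly in $j\le J$.

For $v\in\mathcal V_j$, we estimate $L_j(v)=\int(H_j*v)\nu$ as follows. Form $m_j=\lceil8x_j\rceil$ disjoint blocks of $\lfloor n/m_j\rfloor$ indices. Average $Q(H_j*v)(Y_i)-Q(H_j*v)(Y_i')$ within each block, and let $\hat L_j(v)$ be a median of these averages.

*The estimator.* The first step is a set of tests. A pair $p\in\mathcal N_{\delta_j}$ is *accepted at level $j$* if

$$\hat L_j(v_{p,p'})\ge-\tau_j\|v_{p,p'}\|_2\qquad\text{for all }p'\in\mathcal N_{\delta_j}. \tag{9}$$

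Let $\mathcal C$ be the collection of $G\in\mathcal G$ such that $p_j(G)$ is accepted at level $j$ for every $j\le J$. If $\mathcal C$ is empty, put $\hat G=\emptyset$.

Otherwise, the second step minimizes an empirical risk over $\mathcal C$. Pick $\bar G\in\mathcal C$ and let

$$r=\max\Big\{\delta_J,\ \sup_{G\in\mathcal C}d_\Delta(G,\bar G)\Big\}.$$

Let $j_0$ be the largest $j\le J$ with $\delta_j\ge r$. With $v_j(G)=1_{I_j(G)}-k_{j-1}*1_{I_{j-1}(G)}$, define

$$\gamma_n(G)=-\hat L_{j_0}\big(1_{I_{j_0}(G)}-1_{I_{j_0}(\bar G)}\big)-\sum_{j=j_0+1}^J\hat L_j(v_j(G)),\qquad \hat G\in\arg\min_{G\in\mathcal C}\gamma_n(G). \tag{10}$$

There are only finitely many sequences $(p_0(G),\dots,p_J(G))$. The minimum is therefore attained, and all choices can be made measurably by fixing one representative of each sequence.

THEOREM 1. *Assume (4) and (E). For every $\alpha>0$, uniformly over $\mathcal F(\mathcal G,\alpha)$,*

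$$E\,d_\Delta(\hat G,G^*)\lesssim h_n,\qquad E\,d_{f,g}(\hat G,G^*)\lesssim\begin{cases}e_n,&\kappa\ne1,\\ e_n\log n,&\kappa=1.\end{cases}$$

The proof is in Section 6.2.

REMARK 1. Write $\varrho(\delta)=\delta^{-B}$ for the bound in (8) and $N(\delta)=\exp(\delta^{-\rho})$ for the order of the net size. The rate $h_n$ solves

$$n\delta^{1+2/\alpha}=\varrho^2(\delta)\log N(\delta).$$

This is the counterpart for sets of equation (14) in Klemelä and Mammen (2010). Apart from (5) and (8), the proof uses no property of $A$.

REMARK 2. The construction does not involve $\alpha$, $c_0$ or $t_0$. One estimator thus attains both bounds for all margin parameters. It does use $\eta$, $M$ and $\mathcal G$, and we make no claim about its computational cost.

**3. A lower bound for the two risks.** In this section the $\varphi_i$ are assumed to be continuously differentiable, with

$$|\varphi_i(s)|+|\varphi_i'(s)|\lesssim(1+|s|)^{-\beta_i}. \tag{11}$$

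Conditions (4) and (11) hold, for example, for Laplace and gamma errors.

Write $x=(x',x_d)$. Let $\gamma>0$, and for $h>0$ put $w=h^{1/\gamma}$. Given a center $z_l\in K$ and a slope $s_l\in\mathbf R^{d-1}$, define the slabs

$$T_l(\lambda)=\{x:\|x'-z_l'\|_\infty\le\lambda w,\ |x_d-z_{ld}-s_l\cdot(x'-z_l')|\le\lambda h\}.$$

THEOREM 2. *Assume (11). Suppose that there is $c>0$ such that, for all small $h$, one can find $N\ge cw^{1-d}$ slabs and disjoint Borel sets $G_0,D_1,\dots,D_N\subset K$ with the following properties:*

1. *the slabs $T_l(2)$ lie in $K$, and their projections on the first $d-1$ coordinates are disjoint;*
2. *$D_l\subset T_l(1)$ and $|D_l|\ge chw^{d-1}$;*
3. *$G_\omega:=G_0\cup\bigcup_{l\in\omega}D_l$ belongs to $\mathcal G$ for every $\omega\subset\{1,\dots,N\}$;*
4. *if $\gamma\le1$, then $s_l=0$; if $\gamma>1$, then $c\le|s_{li}|\le1/c$ for all $l$ and $i$.*

*Define $\kappa$, $h_n$ and $e_n$ by (7), with*

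$$\rho=(d-1)/\gamma,\qquad a_1=\dots=a_{d-1}=\max\{1,1/\gamma\},\qquad a_d=1. \tag{12}$$

*Then $\mathcal R_n^\Delta\gtrsim h_n$ and $\mathcal R_n^{\rm exc}\gtrsim e_n$.*

The proof is in Section 6.3.

REMARK 3. Two features of the construction account for the improvement over (3). First, the boundary is tilted against every coordinate axis. A thin perturbation along it then oscillates at frequency $1/h$ in every coordinate and is damped by all the errors. Second, (2) allows $|\nu|$ to be of order one on the sets $D_l$. For $\kappa>1$, this choice is the least favorable one for the excess risk.

**4. Gaussian errors.** For Gaussian errors, $Q$ cannot be applied to a compactly supported kernel. The tails of the kernel then cost an iterated logarithm in $d_\Delta$, and this cost is unavoidable.

THEOREM 3. *Let $\eta=N(0,\sigma^2I_d)$ with $\sigma>0$. Assume that $\mathcal G$ satisfies (E) with $a_1=\dots=a_d=1$, and that it contains the sets $\{x\in K:x_d\le b\}$ for $1/4\le b\le3/4$. Then, for every $\alpha>0$,*

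$$\mathcal R_n^\Delta\asymp\frac{\log\log n}{\sqrt{\log n}},\qquad \mathcal R_n^{\rm exc}\asymp\frac1{\sqrt{\log n}} .$$

The proof is in Section 6.4.

**5. Examples of classes of sets.** In both examples we write $K_\delta=\{x:x+U_\delta\subset K\}$ and use $|K\setminus K_\delta|\le2d\delta$.

5.1. *Boundary fragments.* Let $\gamma,L>0$, and let $\ell$ be the largest integer smaller than $\gamma$. Let $\Sigma(\gamma,L)$ consist of the $\ell$ times differentiable functions $b:[0,1]^{d-1}\to[0,1]$ whose Taylor polynomial of order $\ell$ at any $x'$ approximates $b(y')$ within $L\|x'-y'\|^\gamma$. Let $\mathcal G_\gamma$ be the class of the sets $\{x\in K:x_d\le b(x')\}$ with $b\in\Sigma(\gamma,L)$.

COROLLARY 1. *Assume (4) and (11), and let $\mathcal G=\mathcal G_\gamma$. Put*

$$\kappa=\frac{d-1}\gamma+2\beta_d+\frac{2(\beta_1+\dots+\beta_{d-1})}{\min\{\gamma,1\}} .$$

*Then $\mathcal R_n^\Delta\asymp h_n$. If $\kappa\ne1$, then $\mathcal R_n^{\rm exc}\asymp e_n$. If $\kappa=1$, then $n^{-1/2}\lesssim\mathcal R_n^{\rm exc}\lesssim n^{-1/2}\log n$. For Gaussian errors and $\gamma\ge1$, the rates are those of Theorem 3.*

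PROOF. We verify (E) with the parameters (12). The class $\Sigma(\gamma,L)$ has a $\delta$-net in the supremum norm whose log-cardinality is $\lesssim\delta^{-(d-1)/\gamma}$ [Kolmogorov and Tikhomirov (1961)]. Its members also satisfy $|b(x')-b(y')|\le C\delta$ whenever $\|x'-y'\|_\infty\le\delta^{a_1}$. To a net element $\tilde b$, associate

$$I=\{x\in K_\delta:x_d<\tilde b(x')-(C+2)\delta\},\qquad O=\{x\in K_\delta:x_d>\tilde b(x')+(C+2)\delta\}.$$

This pair fits every fragment with $\|b-\tilde b\|_\infty\le\delta$. Theorem 1 therefore applies, and so does Theorem 3 when $\gamma\ge1$.

For Theorem 2, let $b_0(x')=1/2+s\sum_{i<d}(x_i-1/2)$, where $s=0$ if $\gamma\le1$ and $s=1/(4d)$ if $\gamma>1$. Let the $z_l'$ form a grid of spacing $5w$ in $[1/4,3/4]^{d-1}$. Put $z_{ld}=b_0(z_l')$ and $s_l=(s,\dots,s)$. Take a nonzero smooth function $\Theta$ supported in $[-1,1]^{d-1}$, with $0\le\Theta\le1$. Since $h=w^\gamma$, all the functions

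$$b_0+\lambda h\sum_{l\in\omega}\Theta((\cdot-z_l')/w)$$

lie in $\Sigma(\gamma,L)$ if $\lambda\in(0,1)$ is a small constant. Let $G_0$ be the fragment of $b_0$, and let $D_l$ be the region added by the $l$th term. Conditions 1–4 then hold. □

REMARK 4. Let $d=2$, $\gamma=2$ and $\alpha=1$, with Laplace errors, so that $\beta_1=\beta_2=2$. The bounds (3) place $\mathcal R_n^\Delta$ between $n^{-2/19}$ and $n^{-2/39}$, and $\mathcal R_n^{\rm exc}$ between $n^{-4/19}$ and $n^{-4/39}$. Corollary 1 gives $\mathcal R_n^\Delta\asymp n^{-2/23}$ and $\mathcal R_n^{\rm exc}\asymp n^{-2/19}$. In general, the excess risk decreases faster than $n^{-1/2}$ if and only if $\kappa<1$.

5.2. *Convex sets.* Here $\mathcal G$ is the class of nonempty compact convex subsets of $K$.

COROLLARY 2. *For this class, the conclusions of Corollary 1 hold with $\kappa=(d-1)/2+2(\beta_1+\dots+\beta_d)$. For Gaussian errors, the rates are those of Theorem 3.*

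PROOF. Take all $a_i=1$. The class has a $\delta$-net in the Hausdorff metric whose log-cardinality is $\lesssim\delta^{-(d-1)/2}$ [Bronshtein (1976)]. Put $R=(\sqrt d+1)\delta$. For a net element $\tilde G$, let $I$ be the set of centers of the closed balls of radius $R$ contained in $\tilde G$. Let $O$ be the set of points of $K_\delta$ at distance more than $R$ from $\tilde G$.

If $G$ is within Hausdorff distance $\delta$ of $\tilde G$, comparison of support functions gives $I+U_\delta\subset G$. The triangle inequality gives $O+U_\delta\subset K\setminus G$. The measure of $K\setminus(I\cup O)$ is $\lesssim\delta$, because convex subsets of a bounded cube have uniformly bounded surface area. This proves (E).

For Theorem 2, take $\gamma=2$, the grid used above, and $b_0(x')=3/4-\|x'\|^2/(4d)$. Put $z_{ld}=b_0(z_l')$ and $s_l=\nabla b_0(z_l')=-z_l'/(2d)$. Let $b_l$ be the tangent plane of $b_0$ at $z_l'$, lowered by $h/(4d)$. Then

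$$b_0(x')-b_l(x')=(w^2-\|x'-z_l'\|^2)/(4d).$$

The caps $D_l=\{b_l(x')<x_d\le b_0(x')\}$ therefore satisfy condition 2. Let $G_0$ be the fragment of $b_0$ with all caps removed. Each $G_\omega$ is the intersection of this convex fragment with half-spaces, so condition 3 holds. Conditions 1 and 4 hold by the choice of the grid. □

**6. Proofs.**

6.1. *Two preliminary lemmas.* With $\bar c=\max\{c_0,t_0^{-\alpha}\}$, condition (2) implies

$$|\{x\in K:|\nu(x)|\le t\}|\le\bar ct^\alpha\qquad\text{for all }t>0. \tag{13}$$

The first lemma shows that smoothing does not destroy the sign of a contrast.

LEMMA 1. *Let $p^*=(I^*,O^*)$ fit $G^*$ at scale $\delta_j$, and let $p=(I,O)$ be any pair. Put $S=(I^*\cap O)\cup(O^*\cap I)$. Then*

$$L_j(v_{p^*,p})\ge\tfrac12(2\bar c)^{-1/\alpha}|S|^{1+1/\alpha}.$$

PROOF. By (6), $H_j*1_{I^*\cap O}$ vanishes outside $G^*$, and $H_j*1_{O^*\cap I}$ vanishes outside $K\setminus G^*$. Hence $L_j(v_{p^*,p})=\int u|\nu|$, where $u=H_j*1_S$. The function $u$ vanishes outside $K$, takes values in $[0,1]$ and has integral $|S|$. By (13),

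$$\int u|\nu|\ge t(|S|-\bar ct^\alpha)\qquad\text{for every }t>0.$$

If $|S|>0$, choose $t=(|S|/2\bar c)^{1/\alpha}$. If $|S|=0$, both sides of the claim vanish. □

The second lemma is a version of Assouad's method. It serves for both types of errors.

LEMMA 2. *Let $G_0,D_1,\dots,D_N\subset K$ be disjoint, with $G_\omega=G_0\cup\bigcup_{l\in\omega}D_l\in\mathcal G$ for all $\omega$. Let $q\le1/2$ be a positive probability density on $\mathbf R^d$, and let $\mu>0$. Assume that functions $\Delta_1,\dots,\Delta_N$ satisfy:*

1. *$\int\Delta_l=0$ and $\sum_l|\Delta_l|\le q/8$;*
2. *$\Delta_l\ge\mu$ on $D_l$, and $\Delta_l=0$ on $D_{l'}$ for $l'\ne l$;*
3. *$\sum_l|D_l|\le c_0(\mu/2)^\alpha$;*
4. *$8\int(A\Delta_l)^2/Aq\le1/n$.*

*Then $\mathcal R_n^\Delta\ge\frac17\sum_l|D_l|$ and $\mathcal R_n^{\rm exc}\ge\frac\mu{14}\sum_l|D_l|$.*

PROOF. Define $\nu_0$ as $1/2$ on $G_0$, as $-\Delta_l/2$ on $D_l$, as $-1/2$ on the rest of $K$, and as $0$ outside $K$. With $K'=[2,3]^d$, put

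$$f_\omega=q/4+\nu_0^++a1_{K'}+\sum_{l\in\omega}\Delta_l,\qquad g=q/4+\nu_0^-+a'1_{K'}.$$

Choose $a,a'\in[1/4,3/4]$ so that both functions integrate to one. They are bounded by $1$, and $f_\omega\ge q/8$.

On $D_l$, the difference $f_\omega-g$ equals $\Delta_l/2$ if $l\in\omega$ and $-\Delta_l/2$ otherwise. Elsewhere on $K$, it has the sign of $\nu_0$ and modulus larger than $1/4$. The Bayes set is therefore $G_\omega$. The set in (2) is empty for $t<\mu/2$ and is contained in $\bigcup_lD_l$ for $t\le t_0$. By assumption 3, $(f_\omega,g)\in\mathcal F(\mathcal G,\alpha)$.

Let $l\notin\omega$. Assumption 4 gives $\chi^2(Af_{\omega\cup\{l\}},Af_\omega)\le1/n$. The two laws of the data thus have Kullback–Leibler divergence at most $1$, and total variation distance at most $2^{-1/2}$ by Pinsker's inequality. For any estimator $\tilde G$ and any $x\in D_l$,

$$P_\omega(x\in\tilde G)+P_{\omega\cup\{l\}}(x\notin\tilde G)\ge1-2^{-1/2}>2/7 .$$

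Integrate over $D_l$, average over $\omega$ and sum over $l$. This gives the first bound. The second follows in the same way, since $|f_\omega-g|\ge\mu/2$ on every $D_l$. □

6.2. *Proof of Theorem 1.* Fix $j\le J$ and $v\in\mathcal V_j$. Each block contains at least $n/(2m_j)\ge n/(18x_j)$ indices. By (5), (8) and Chebyshev's inequality, a block average is within $\tau_j\|v\|_2$ of $L_j(v)$ with probability at least $3/4$. By Hoeffding's inequality, the median violates this bound with probability at most $e^{-m_j/8}\le e^{-x_j}$. Consequently,

$$|\hat L_j(v)-L_j(v)|\le\tau_j\|v\|_2\qquad\text{for all }j\le J,\ v\in\mathcal V_j, \tag{14}$$

outside an event of probability at most $(J+1)n^{-2}$. Both losses are bounded by $M$, and $h_n,e_n\ge1/n$. It therefore suffices to bound the losses when (14) holds.

We will also use that $\log n\lesssim h_n^{-\rho}$. This gives

$$\tau_j\lesssim n^{-1/2}\delta_j^{-\kappa/2}\qquad\text{whenever }\delta_j\lesssim h_n. \tag{15}$$

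*The symmetric difference.* By Lemma 1 and (14), the pair $p_j(G^*)$ is accepted at every level. Hence $G^*\in\mathcal C$.

Let $G\in\mathcal C$. Choose $j$ with $\delta_j\le h_n<2\delta_j$; then $j\le J$, because $h_n\ge n^{-1/(1+\kappa)}$. Put $p=p_j(G)$ and $p^*=p_j(G^*)$, and let $S$ be as in Lemma 1. We have $v_{p,p^*}=-v_{p^*,p}$ and $\|v_{p,p^*}\|_2^2=|S|$. Since $p$ is accepted, (9) and (14) give

$$L_j(v_{p^*,p})\le2\tau_j|S|^{1/2}.$$

Lemma 1 and (15) now yield

$$|S|^{1/2+1/\alpha}\lesssim\tau_j\lesssim n^{-1/2}h_n^{-\kappa/2}=h_n^{1/2+1/\alpha}.$$

A point of $G\Delta G^*$ that lies in both $I\cup O$ and $I^*\cup O^*$ belongs to $S$. Therefore

$$d_\Delta(G,G^*)\le|S|+2C_1\delta_j\lesssim h_n\qquad\text{for all }G\in\mathcal C. \tag{16}$$

As $\hat G\in\mathcal C$, the first assertion follows.

*The excess risk.* By (16), $\delta_{j_0}\le2r\lesssim h_n$. Put $\psi_j(G)=H_j*1_{I_j(G)}$. By (6), the three functions $1_{I_j(G)}$, $k_j*1_{I_j(G)}$ and $\psi_j(G)$ lie between $0$ and $1_G$. Each has integral $|I_j(G)|\ge|G|-C_1\delta_j$, so each is within $C_1\delta_j$ of $1_G$ in $L_1$. For $G\in\mathcal C$, it follows that

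$$\|v_j(G)\|_2^2\le3C_1\delta_j,\qquad \|1_{I_{j_0}(G)}-1_{I_{j_0}(\bar G)}\|_2^2\le(1+2C_1)\delta_{j_0},$$

and that $|\int\psi_J(G)\nu-\int_G\nu|\le MC_1\delta_J$.

Since $H_{j-1}=k_{j-1}*H_j$, we have $H_j*v_j(G)=\psi_j(G)-\psi_{j-1}(G)$. If each $\hat L_j$ in (10) is replaced by $L_j$, the sum telescopes to

$$-\int\psi_J(G)\nu+\int\psi_{j_0}(\bar G)\nu .$$

The last term does not depend on $G$. Now (14), (15) and $\gamma_n(\hat G)\le\gamma_n(G^*)$ give

$$d_{f,g}(\hat G,G^*)\lesssim\delta_J+\sum_{j=j_0}^J\tau_j\delta_j^{1/2}\lesssim\delta_J+n^{-1/2}\sum_{j=j_0}^J\delta_j^{(1-\kappa)/2}.$$

We have $\delta_J\le e_n$. For the last term, there are three cases:

- If $\kappa<1$, it is $\lesssim n^{-1/2}h_n^{(1-\kappa)/2}=h_n^{1+1/\alpha}$.
- If $\kappa>1$, it is $\lesssim n^{-1/2}\delta_J^{(1-\kappa)/2}\asymp n^{-1/(1+\kappa)}$.
- If $\kappa=1$, it is $\lesssim n^{-1/2}\log n$. □

6.3. *Proof of Theorem 2.* We apply Lemma 2 with $q(x)=\prod_i[\pi(1+x_i^2)]^{-1}$.

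Let $m$ be a large integer, depending only on $\gamma$, $d$ and the $\beta_i$. Choose a smooth function $\Psi$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$, whose moments of orders $0,\dots,m+d$ vanish. Such a function is obtained from a cutoff supported in $(-3/2,3/2)$ by adding a correction supported in $(3/2,2)$. In the coordinates

$$y'=(x'-z_l')/w,\qquad y_d=[x_d-z_{ld}-s_l\cdot(x'-z_l')]/h,$$

define $\Delta_l(x)=\mu\prod_{i=1}^d\Psi(y_i)$. This function vanishes outside $T_l(2)$ and equals $\mu$ on $T_l(1)$. Assumptions 1 and 2 of Lemma 2 hold whenever $\mu\le\mu_0:=(2\pi)^{-d}\|\Psi\|_\infty^{-d}/8$. Also,

$$c^2h\le\sum_l|D_l|\le2h.$$

We will show that

$$\int(A\Delta_l)^2/Aq\lesssim\mu^2h^{1+\kappa}. \tag{17}$$

Given (17), we make two choices of $\mu$ and $h$. In each, $c'$ is a small constant and all assumptions of Lemma 2 hold for large $n$.

- Take $h=c'h_n$ and $\mu=2(2h/c_0)^{1/\alpha}$. This gives $\mathcal R_n^\Delta\gtrsim h_n$ and $\mathcal R_n^{\rm exc}\gtrsim h_n^{1+1/\alpha}$.
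- Take $h=c'n^{-1/(1+\kappa)}$ and $\mu=\mu_0$. This gives $\mathcal R_n^{\rm exc}\gtrsim n^{-1/(1+\kappa)}$.

*Proof of (17).* We drop the index $l$. The law $\eta$ gives mass at least $1/2$ to some bounded set, and $q(x-e)\gtrsim q(x)$ for $e$ in that set. Thus $Aq\gtrsim q$.

For $\Gamma\subset\{1,\dots,d\}$, write $x_\Gamma=\prod_{i\in\Gamma}x_i$. Then $1/q=\pi^d\sum_\Gamma x_\Gamma^2$. By Plancherel's identity, Leibniz' rule and (11),

$$\int\frac{(A\Delta)^2}{Aq}\lesssim\sum_\Gamma\|x_\Gamma A\Delta\|_2^2\lesssim\sum_\Gamma\int|\widehat{x_\Gamma\Delta}(\xi)|^2\prod_i(1+|\xi_i|)^{-2\beta_i}\,d\xi. \tag{18}$$

Each $x_\Gamma$ is a polynomial in $y$ of degree at most $d$, with bounded coefficients. Hence $x_\Gamma\Delta$ is a bounded linear combination of functions $\mu\prod_i\Psi_i(y_i)$, where $\Psi_i(y)=y^{r_i}\Psi(y)$ and $r_i\le d$. Smoothness and the vanishing moments give

$$|\hat\Psi_i(\zeta)|\lesssim\min\{|\zeta|,|\zeta|^{-1}\}^m. \tag{19}$$

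The Fourier transform in $x$ of $\prod_i\Psi_i(y_i)$ has modulus $hw^{d-1}\prod_i|\hat\Psi_i(\zeta_i)|$, where

$$\zeta_d=h\xi_d,\qquad \zeta_i=w(\xi_i+s_i\xi_d),\quad i<d.$$

After this change of variables, the contribution of such a function to (18) is $\mu^2hw^{d-1}W$, where

$$W=\int\prod_{i=1}^d|\hat\Psi_i(\zeta_i)|^2\,\Big(1+\frac{|\zeta_d|}h\Big)^{-2\beta_d}\prod_{i<d}\Big(1+\Big|\frac{\zeta_i}w-\frac{s_i\zeta_d}h\Big|\Big)^{-2\beta_i}d\zeta .$$

Since $hw^{d-1}=h^{1+\rho}$, it remains to prove $W\lesssim h^{2B}$.

If $\gamma\le1$, then $s=0$ and

$$W\le h^{2\beta_d}\prod_{i<d}w^{2\beta_i}\int\prod_i|\hat\Psi_i(\zeta_i)|^2|\zeta_i|^{-2\beta_i}\,d\zeta\lesssim h^{2B}$$

by (19), provided that $m$ is large.

If $\gamma>1$, put $\theta=\gamma/(\gamma-1)$. We claim that

$$\Big(1+\Big|\frac{\zeta_i}w-\frac{s_i\zeta_d}h\Big|\Big)^{-1}\lesssim h\big(|\zeta_d|^{-1}+|\zeta_i/\zeta_d|^\theta\big). \tag{20}$$

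Indeed, if $|\zeta_i|/w\le|s_i\zeta_d|/(2h)$, the left side is at most $2h/|s_i\zeta_d|$. Otherwise $h^{-1/\theta}=w/h\lesssim|\zeta_i/\zeta_d|$, so that $1\lesssim h|\zeta_i/\zeta_d|^\theta$. Both cases use $|s_i|\ge c$.

By (20), $W\lesssim h^{2(\beta_1+\dots+\beta_d)}$ times an integral that does not depend on $h$. Its integrand is $\prod_i|\hat\Psi_i(\zeta_i)|^2$ multiplied by a factor of at most polynomial growth in the $|\zeta_i|$ and in $1/|\zeta_d|$. The degree of this growth does not depend on $m$, so the integral is finite for large $m$ by (19). This proves (17). □

6.4. *Proof of Theorem 3.*

*Upper bounds.* Let $\Omega=[\log n/(4d\sigma^2)]^{1/2}$. For an integer $m\ge1$, put $\lambda=\Omega/(2m)$. Let $H$ be the probability density proportional to

$$\prod_i\Big(\frac{\sin\lambda x_i}{\lambda x_i}\Big)^{2m}.$$

Its Fourier transform is bounded by $1$ and supported in $[-\Omega,\Omega]^d$. Hence $\|QH\|_2^2\lesssim\Omega^de^{d\sigma^2\Omega^2}\lesssim n^{1/2}$. By (5), the statistic

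$$\hat V(x)=n^{-1}\sum_{i=1}^n[QH(Y_i-x)-QH(Y_i'-x)]$$

has mean $V(x)=(H*\nu)(x)$ and variance $\lesssim n^{-1/2}$.

For the excess risk, take $m=2$, so that $\int\|z\|_\infty H(z)\,dz\lesssim1/\Omega$. Condition (E) at scale $\|z\|_\infty$ gives $|G\Delta(G+z)|\lesssim\|z\|_\infty$ for $G\in\mathcal G$; for $\|z\|_\infty>1$ this is trivial. Therefore

$$\Big|\int_G(V-\nu)\Big|\le M\|H*1_G-1_G\|_1\lesssim1/\Omega,\qquad G\in\mathcal G.$$

By (E), $\mathcal G$ has a finite net of radius $\lesssim1/\Omega$ in $d_\Delta$. Let $\tilde G$ maximize $\int_G\hat V$ over this net. Then

$$E\,d_{f,g}(\tilde G,G^*)\lesssim1/\Omega+E\int_K|\hat V-V|\lesssim1/\Omega .$$

For the symmetric difference, take $m=\lceil(\log\Omega)/(2\alpha)\rceil$ and $\delta=e/\lambda\asymp(\log\Omega)/\Omega$. Use the estimator $\tilde G=\{x\in K:\hat V(x)\ge0\}$. We have

$$\int\Big(\frac{\sin u}u\Big)^{2m}du\ge m^{-1/2},\qquad\int_{|u|>e}u^{-2m}\,du=\frac{2e^{1-2m}}{2m-1}.$$

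The mass of $H$ outside $U_\delta$ is thus $\lesssim e^{-2m}\le\Omega^{-1/\alpha}$. Choose $t\asymp\Omega^{-1/\alpha}$ at least $M$ times as large as this mass.

Let $(I,O)$ fit $G^*$ at scale $\delta$. For $x\in I\cup O$, put

$$F(x)=\int_{U_\delta}H(z)|\nu(x-z)|\,dz .$$

Then $V\ge F-t$ on $I$ and $-V\ge F-t$ on $O$. By Chebyshev's inequality, a point with $F(x)>2t$ is misclassified with probability $\lesssim n^{-1/2}t^{-2}$. If $F(x)\le2t$, Markov's inequality gives, for large $n$,

$$\int_{U_\delta}H(z)1\{|\nu(x-z)|\le8t\}\,dz\ge1/2 .$$

Integrating in $x$ and using (13), we see that such points have measure at most $2\bar c(8t)^\alpha\lesssim1/\Omega$. Altogether,

$$E\,d_\Delta(\tilde G,G^*)\lesssim\delta+1/\Omega+n^{-1/2}\Omega^{2/\alpha}\lesssim(\log\Omega)/\Omega .$$

*Lower bounds.* We construct a perturbation that has only high frequencies and yet stays positive over many periods. For an integer $m\ge1$, let

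$$P(z)=z^m\sum_{l=0}^m\binom{m+l-1}{l}(1-z)^l .$$

The sum is a Taylor polynomial of $z^{-m}$ at $1$, and its $l$th binomial coefficient is at most $2^{m+l}$. Hence, for $|z|=1$ and $|1-z|\le1/8$,

$$|P(z)-1|\le\sum_{l>m}2^{m+l}8^{-l}\le1/2 .$$

The polynomial $P$ contains only the powers $z^m,\dots,z^{2m}$. The absolute values of its coefficients sum to at most $2\cdot8^m$.

Put $c_\sigma=\sigma^2/[2(1+\sigma^2)]$, and now let $\Omega=[\log n/(2c_\sigma)]^{1/2}$. Let $1\le m\lesssim\log\Omega$ and $h=m/(8\Omega)$. Define

$$G_0=\{x\in K:x_d\le1/2-h\},\qquad D_1=\{x\in K:1/2-h<x_d\le1/2+h\},$$

$$\Phi(x)=\operatorname{Re}P\big(e^{i\Omega(x_d-1/2)/m}\big).$$

Then $\Phi\ge1/2$ on $D_1$, and all frequencies of $\Phi$ have modulus at least $\Omega$.

Let $q$ be the standard normal density on $\mathbf R^d$, and put

$$\bar\Phi=\int\Phi q,\qquad \Delta_1=8^{-m}(\Phi-\bar\Phi)q/32 .$$

For large $n$, we have $|\bar\Phi|\le2\cdot8^me^{-\Omega^2/2}\le1/4$. Assumptions 1 and 2 of Lemma 2 therefore hold with $N=1$ and $\mu\asymp8^{-m}$.

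If $X$ has density $q$, the conditional law of $X_d$ given $X+\varepsilon_1$ is normal with variance $2c_\sigma$. Thus $|A(e^{i\xi x_d}q)|=e^{-c_\sigma\xi^2}Aq$ for real $\xi$. It follows that $|A\Delta_1|\le e^{-c_\sigma\Omega^2}Aq/8$, which gives assumption 4.

Assumption 3 reads $2h\le c_0(\mu/2)^\alpha$. For large $n$, it holds in both of the following cases.

- Take $m=1$. Lemma 2 gives $\mathcal R_n^{\rm exc}\gtrsim1/\Omega$.
- Take $m=\lfloor\log\Omega/(2\alpha\log8)\rfloor$, so that $\mu^\alpha\gtrsim\Omega^{-1/2}$. Lemma 2 gives $\mathcal R_n^\Delta\gtrsim(\log\Omega)/\Omega$. □
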